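# Sharp conditions for the indivisibility of black holes with ordinary or phantom global monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a black hole with a global monopole can gain entropy by breaking apart. For the quantum-corrected AdS black hole we solve the fragmentation problem of Cheng and Cheng for all parameters and any number of fragments. The two kinds of monopole behave differently, and splitting is favoured by a small AdS radius rather than a large one. We then conserve the monopole charge and include the full gravitational interaction of the fragments, in Einstein gravity without a cosmological constant. For an ordinary monopole we prove the sharp Penrose inequality $M\ge(1-8\pi\eta^2)\sqrt{A/16\pi}$ for time-symmetric data with any number of black holes and any distribution of charge among them. No such configuration has more entropy than the single black hole. For a phantom monopole we construct exact two-hole data that do have more entropy, at every mass.

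## I. Introduction

A black hole formed in the early universe may contain a global monopole, whose field removes a solid angle from the surrounding space [1]. Reversing the sign of the kinetic term gives a phantom monopole, which adds a solid angle [2]. Spherically symmetric quantum fluctuations deform the metric further at short distances [3]. The temperature and heat capacity of AdS black holes with both features were studied in Ref. [4].

Stability against fragmentation is a separate question. Emparan and Myers tested it by comparing the entropy of a black hole with that of its possible fragments [5]. Such comparisons have been made for neutral, rotating and charged AdS black holes [6–8], and recently for Kerr black holes [9].

Cheng and Cheng applied this test to the quantum-corrected black hole with a monopole [10]. They considered two fragments, treated the monopole and the cosmological constant separately, and plotted the entropy difference for selected parameters. They concluded that both kinds of monopole protect the black hole equally, that a strong quantum correction allows a very unequal splitting, and that a large AdS radius allows an even one. Their scheme gives each fragment a copy of the monopole and neglects the interaction energy.

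A comparison that includes the interaction is a Penrose inequality. For asymptotically flat time-symmetric data it was proved by Huisken and Ilmanen for one horizon component [11] and by Bray for several [12]. Recent work covers all dimensions [13] and asymptotically AdS data [14]. These theorems do not apply to a monopole, because the missing solid angle makes the usual mass diverge [15]. The step from one component to several is also not automatic: with electric charge, the one-component inequality fails for two black holes [16] and has to be modified [17].

In Secs. II and III we solve the scheme of Ref. [10] completely and correct two of its conclusions. Section IV contains the main result, a sharp Penrose inequality with an ordinary monopole and any number of horizons, which to our knowledge is new. Section V shows that it fails for a phantom monopole. We set $G=1$.

## II. The integrity of a quantum-corrected monopole black hole without a cosmological constant

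The metric of Refs. [4,10] is

$$ds^2=F\,dt^2-\frac{dr^2}{F}-r^2d\Omega^2,\qquad F=\frac{\Phi(r)-2M}{r},\tag{1}$$

$$\Phi(r)=x-br+\lambda x^3,\qquad x=\sqrt{r^2-\alpha^2},\qquad b=8\pi\eta^2\xi,\qquad\lambda=l^{-2}.\tag{2}$$

Here $\alpha$ is the quantum parameter, $l$ is the AdS radius, and $\xi=\pm1$ for an ordinary or a phantom monopole. We assume $|b|<1$ and write $m=2M$.

Since $d\Phi/dx=1-bx/r+3\lambda x^2>0$, the equation $\Phi(r_H)=m$ has exactly one root for $m\ge-b\alpha$ and none otherwise. We count the limit $r_H=\alpha$ as a black hole. For $\lambda=0$,

$$r_H=\frac{bm+\sqrt{m^2+(1-b^2)\alpha^2}}{1-b^2}.\tag{3}$$

The radius depends on the sign of $b$. This sign was lost in Ref. [10] when the horizon equation was squared.

Put $s(m)=r_H^2$. Following Ref. [10], the fragments share $\alpha,b,l$, and their masses $m_i\ge0$ add up to $m$. Each must have a horizon, so $m_i\ge m_*=\max(0,-b\alpha)$. For $N$ fragments the entropy difference is

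$$\Delta S=\pi\Big[\sum_{i=1}^N s(m_i)-s(m)\Big].\tag{4}$$

Differentiating the horizon equation gives

$$s'(m)=\frac2\tau,\qquad \tau(x)=\frac1x-\frac br+3\lambda x,\tag{5}$$

where $\tau/4\pi$ is the Hawking temperature. The $n$th $x$-derivative of $1/r$ is $(-1)^nn!P_n(x/r)/r^{n+1}$, and the Legendre polynomials obey $|P_n|\le1$. Hence

$$(-1)^n\frac{d^n}{dx^n}\Big(\frac1x-\frac br\Big)>0\qquad(n\ge0).\tag{6}$$

For $\lambda=0$, Eq. (6) makes $s$ strictly convex. The largest $\Delta S$ is then reached when all fragments but one have mass $m_*$. There are three cases.

(a) If $\alpha=0$, then $s=m^2/(1-b)^2$ and every proper splitting loses entropy.

(b) If $\alpha>0$ and $b\ge0$, then $\Delta S\to(N-1)\pi s(0)>0$ as $N-1$ masses tend to zero. Every such black hole is divisible, however small $\alpha$ is. This argument holds for all $\lambda$.

(c) If $\alpha>0$ and $b=-k<0$, then $m_*=k\alpha$ and $s(m_*)=\alpha^2$. Splitting in two requires $m\ge2k\alpha$. No such splitting gains entropy precisely when $s(m-k\alpha)\le r_H^2-\alpha^2$. With $y=x_H/\alpha$ this reads

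$$y\ge1,\qquad k\ge\frac{y-\sqrt{y^2-1}}{1+y-\sqrt{y^2+1}}.\tag{7}$$

The fraction decreases from a value above $1$ to $0$. There is therefore a single threshold mass, above which the black hole is stable against splitting in two. For small $k$ it is $M\simeq\alpha/4k$.

## III. The integrity of a quantum-corrected monopole black hole in AdS spacetime

Now let $\lambda>0$. By Eq. (6), $\tau''>0$ and $\tau'''<0$, and $\tau$ has a single minimum.

Suppose that $m_*<m_1<m_2$ and that $\Delta S$ is stationary under a transfer of mass between these two fragments. Then $\tau(x_1)=\tau(x_2)$, so $\tau'(x_1)<0<\tau'(x_2)$. The strictly concave function $\tau'$ lies above its chord and integrates to zero on $[x_1,x_2]$. Thus $\tau'(x_1)+\tau'(x_2)<0$, and since $x_1<x_2$,

$$s''(m_1)+s''(m_2)=-\frac{2}{\tau^3}\Big[\frac{\tau'(x_1)}{x_1}+\frac{\tau'(x_2)}{x_2}\Big]>0.\tag{8}$$

Such a point cannot be a maximum. At a maximum, all fragments heavier than $m_*$ therefore have equal mass. For all parameters and $m\ge Nm_*$,

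$$\max\Delta S=\pi\max_{1\le j\le N}\Big[j\,s\Big(\frac{m-(N-j)m_*}{j}\Big)+(N-j)s(m_*)-s(m)\Big].\tag{9}$$

For $\alpha=0$, a splitting into $j\ge2$ equal parts gains entropy when $\Phi(r_H)>j\Phi(r_H/\sqrt j)$, that is, when $r_H^2>\sqrt j\,(1-b)l^2$. The black hole is indivisible exactly when

$$M\le2^{-3/4}(1+\sqrt2)(1-b)^{3/2}\,l.\tag{10}$$

This agrees with the known tendency of large AdS black holes to split in this scheme [6].

For $\alpha>0$, $b=-k<0$ and $m\ge2k\alpha$, Eq. (9) with $N=2$ gives stability against splitting in two exactly when

$$r_H\ge\sqrt2\,\alpha,\qquad \Phi(r_H)\le\min\Big\{2\Phi\big(r_H/\sqrt2\big),\ k\alpha+\Phi\big(\sqrt{r_H^2-\alpha^2}\big)\Big\}.\tag{11}$$

The two entries in Eq. (9) have $m$-derivatives $s'(m/2)-s'(m)$ and $s'(m-m_*)-s'(m)$. Because $\tau$ has a single minimum, each changes sign at most once, from negative to positive. The masses satisfying Eq. (11) therefore form an interval. It is bounded because $s\propto m^{2/3}$ at large $m$. It is nonempty for large $l$, by Eq. (7) and continuity.

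Finally, fix positive masses $m_i$ and vary $\lambda$. The function $q(x)=x/\tau$ is strictly increasing by Eq. (6), and

$$\frac{\partial\Delta S}{\partial\lambda}=2\pi\Big[x^2q(x)-\sum_i x_i^2q(x_i)\Big].\tag{12}$$

If $\Delta S\le0$, then $\sum x_i^2\le x^2$ and $x_i<x$, so this derivative is positive. Increasing $l$ can thus never turn an unfavourable splitting into a favourable one. The opposite trend in Ref. [10] comes from its Eq. (23), whose linear term has $l$ in place of $l^2$.

## IV. The integrity of a black hole with a conserved ordinary monopole

We now let the fragments interact and share one unit of monopole charge. This requires field equations beyond spherical symmetry, so we take $\alpha=\lambda=0$. Outside the horizons the scalar triplet has length $\eta$, as in Ref. [1], and defines a map $\phi$ to the unit sphere. On a time-symmetric slice $(X,g)$, allowing other matter of nonnegative energy density, the constraint on the scalar curvature is

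$$R\ge b\,|d\phi|^2.\tag{13}$$

Put $\kappa=\sqrt{1-b}$. Equality holds for the cone

$$g_0=d\rho^2+\kappa^2\rho^2d\Omega^2,\tag{14}$$

with $\phi_0$ the angular projection. Under $g\to u^4g$, Eq. (13) and the mean curvature $H$ transform according to

$$R-b|d\phi|^2\to u^{-4}\Big(R-b|d\phi|^2-\frac{8\Delta u}{u}\Big),\qquad H\to u^{-2}(H+4\partial_\nu\ln u).\tag{15}$$

The static black hole (1) has the slice $(1+\mu/2\rho)^4g_0$, with $M=\kappa^3\mu$ and horizon area $16\pi\kappa^2\mu^2$.

We call smooth data $(X,g,\phi)$ *admissible* if they satisfy Eq. (13) and the following conditions. The three-manifold $X$ is connected, orientable and complete. Its boundary is compact and nonempty, with $H\le0$ for the normal pointing into $X$. It has one end, on which

$$g=(1+2\mu/\rho)g_0+O(\rho^{-1-\delta}),\qquad\phi=\phi_0+O(\rho^{-1-\delta}),\qquad\delta>0,\tag{16}$$

with the corresponding decay of two derivatives. The mass is $M=\kappa^3\mu$.

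Let $A$ be the least area of a surface enclosing $\partial X$. It is attained by a smooth minimal surface, since the boundary and the large spheres are barriers. When $\partial X$ is the outermost minimal surface, $A$ is the sum of the horizon areas.

**Theorem.** *For $0<b<1$, all admissible data satisfy*

$$M\ge(1-b)\sqrt{A/16\pi}.\tag{17}$$

*The static black hole attains equality.*

The number of horizons and their charges are unrestricted. We first bound the area of one well-chosen component, and then use conformal deformations to pass to the total area.

### A. Harmonic ends

Call the end *harmonic* if, for large $\rho$, $\phi=\phi_0$ and $g=U^4g_0$ with $\Delta_0U=0$. Since $\kappa<1$, separation of variables gives $U=a+c/\rho+O(\rho^{-2})$. Rescaling $\rho$ shows that $\mu=2ac$, and allows us to normalize $a=1$.

We use the standard conformal correction (see Ref. [18]). Take a sequence of data with harmonic ends, $H\le0$ and uniformly equivalent metrics. Suppose that $b|d\phi|^2-R\le f_i$, where the $f_i\ge0$ are smooth, compactly supported and uniformly bounded, and $\int f_i\to0$. Solve

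$$-8\Delta v_i=f_iv_i,\qquad\partial_\nu v_i=0,\qquad v_i\to1\text{ at infinity}.\tag{18}$$

The Neumann Green functions are uniformly bounded by a multiple of the inverse distance. Iteration therefore gives solutions for large $i$, and $v_i\to1$ uniformly. By Eq. (15) the factor $v_i^4$ makes the data admissible. It changes $\mu$ by $\int f_iv_i/16\pi\kappa^2\to0$.

Given Eq. (16), with $\delta\le1$, interpolate to $\big((1+\mu/2\rho)^4g_0,\phi_0\big)$ on $i\le\rho\le2i$. This violates Eq. (13) by $O(i^{-3-\delta})$ on a volume $O(i^3)$. After correction, both $\mu$ and $A$ converge to their original values. It suffices to treat harmonic ends, and we do so from now on.

### B. A component whose charge cannot be screened

The region $X'$ outside the outermost minimal surface is diffeomorphic to $\mathbb R^3$ minus finitely many balls [11, Lemma 4.1]. That lemma uses the end only through its foliation by mean-convex spheres.

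Call a component of $\partial X'$ *charged* if every closed surface $\Gamma$ enclosing it, possibly together with other components, satisfies $\int_\Gamma|d\phi|^2\ge8\pi$. Nonzero degree does not suffice, since $\Gamma$ may also enclose an opposite charge. We show that a charged component always exists. The argument is the uncrossing of cuts from graph theory [19]; a related combinatorial step appears in the flat-space problem of Ref. [20].

For a set $I$ of components, let $c(I)$ be the infimum of $\frac1{8\pi}\int_\Gamma|d\phi|^2$ over surfaces enclosing exactly those components. As $|d\phi|^2$ is at least twice the absolute Jacobian of $\phi|_\Gamma$, we have $c(I)\ge|\deg I|$.

For domains $D,D'$ with transverse boundaries, the boundaries of $D\setminus D'$ and $D'\setminus D$ together use each piece of $\partial D\cup\partial D'$ once. Rounding the corners gives

$$c(I\setminus J)+c(J\setminus I)\le c(I)+c(J).\tag{19}$$

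Suppose that no component is charged. Then sets with $c<1$ cover all components, and we choose such a cover of least total cardinality. If two members $I,J$ overlapped, Eq. (19) would let us replace $I$ by $I\setminus J$ or $J$ by $J\setminus I$, giving a smaller cover. The cover is thus a partition. Each member has degree zero, because degrees are integers and $c<1$. This contradicts the total degree being $1$.

### C. The area of a charged component

Let $\Sigma$ be charged. We use the weak inverse mean curvature flow $\Gamma_t$ from $\Sigma$ constructed in Secs. 3–6 of Ref. [11]. Its existence requires a subsolution at infinity, which $\ln\rho$ provides.

The $\Gamma_t$ are connected outer-minimizing $C^1$ surfaces with bounded weak mean curvature. The flow jumps finitely many times over the other components. At these jumps the area does not decrease and $W=\int_{\Gamma_t}H^2$ does not increase. Between them $|\Gamma_t|\propto e^t$, and the growth formula [11, 5.7] gives, in integrated form,

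$$\frac{dW}{dt}\le4\pi\chi(\Gamma_t)-\int_{\Gamma_t}R-\frac W2\le8\pi\kappa^2-\frac W2.\tag{20}$$

The last step uses $\chi\le2$, Eq. (13) and the fact that $\Sigma$ is charged. Consequently

$$Q(t)=|\Gamma_t|^{1/2}(16\pi\kappa^2-W)\ge Q(0)=16\pi\kappa^2|\Sigma|^{1/2}.\tag{21}$$

Two known results control large $t$.

First, on a $C^1$-asymptotically conical three-manifold with Ricci curvature bounded below by $-\mathrm{const}/\rho^2$, the level-set function of the flow from a smooth domain is $2\ln\rho+\mathrm{const}+o(1)$ [21, Theorem 1.2]. This applies after the last jump, by the comparison principle and the insertion of a smooth domain between two arbitrarily close level sets. Hence $\rho=\rho_t(1+o(1))$ on $\Gamma_t$, with $\rho_t\to\infty$. The outer-minimizing property then gives $|\Gamma_t|\le4\pi\kappa^2\rho_t^2(1+o(1))$.

Second, in a complete three-manifold with nonnegative Ricci curvature and asymptotic volume ratio $\kappa^2$, the boundary of a smooth bounded domain obeys $\int H^2\ge16\pi\kappa^2$ [22, Theorem 1.1]. The cone (14) with its tip rounded is such a manifold, and the inequality extends to $\Gamma_t$ by $W^{2,2}$ approximation.

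With norms taken in $L^2(\Gamma_t,g_0)$, Eq. (15) now yields

$$\sqrt W\ge\|H_0\|-4\|\nabla\ln U\|\ge4\sqrt\pi\,\kappa\Big(1-\frac{|\mu|+o(1)}{\rho_t}\Big).\tag{22}$$

Thus $Q\le64\pi^{3/2}\kappa^3|\mu|+o(1)$, and Eq. (21) gives

$$|\Sigma|\le16\pi\kappa^2\mu^2.\tag{23}$$

Since a charged component always exists, $\mu=0$ is impossible. If $\mu<0$, then $U<1$ at large $\rho$ and we apply Lohkamp's cutoff [23]. Outside a large sphere, replace $U$ by $f(U)$, where $f$ is smooth, concave and nondecreasing, equals the identity near the values of $U$ on that sphere, and is constant near $1$. The new factor is superharmonic and eventually constant, so it gives admissible data with $\mu=0$. We conclude that $\mu>0$.

### D. Mass and capacity

Let $\partial X$ be minimal, and let $\psi$ be harmonic with $\psi=0$ on $\partial X$ and $\psi=1-C/\rho+\dots$ at infinity. We claim that

$$\frac{1}{4\pi\kappa^2}\int|\nabla\psi|^2=C\le\mu.\tag{24}$$

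The equality is Green's identity. For the inequality we use reflection, as in Ref. [12]. Double $X$ across its boundary and extend $\phi$ evenly. For $0<\theta<1$, multiply the metrics of the two copies by $[1-\theta(1\mp\psi)/2]^4$. Equation (13) holds on both sides, and the mean curvatures match along the seam. Cut off the second end at a large sphere, which becomes a boundary with $H<0$. The first end has mass parameter $\mu-\theta C$.

When the mean curvatures match, the metric can be smoothed in arbitrarily thin collars with uniform convergence and uniformly bounded scalar curvature [18, Sec. 3]. The Lipschitz map $\phi$ can be smoothed there with bounded gradient. The correction (18) and the positivity proved above give $\mu-\theta C\ge0$. Letting $\theta\to1$ proves Eq. (24).

### E. Conformal steps

Replace $X$ by the exterior of a least-area surface $\Sigma_0$, so that $|\Sigma_0|=A$. We use Bray's time-discrete conformal flow [12], but take only finitely many steps and control the area by a capacity estimate.

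Fix $0<a<1$ and an integer $n$. Put $h=1-a^{1/n}$, $a_j=(1-h)^j$ and $u_0=1$. Given $\Sigma_j$, let $\psi_j$ be $g$-harmonic outside it, zero on and inside it, and $1$ at infinity. Define

$$u_{j+1}=u_j-ha_j\psi_j,\qquad g_{j+1}=u_{j+1}^4\,g,\tag{25}$$

and let $\Sigma_{j+1}$ be a least-area enclosure of $\Sigma_j$ in $g_{j+1}$. (In this subsection the zeroth metric of the sequence is $g$.)

By the Hopf lemma, $\Sigma_j$ has $H<0$ in $g_{j+1}$. Hence $\Sigma_{j+1}$ is smooth, minimal and strictly outside $\Sigma_j$. Each $u_j$ is superharmonic, harmonic outside $\Sigma_j$, and tends to $a_j$, with $a_j\le u_j\le1$. The exterior of $\Sigma_j$ is therefore admissible in $g_j$, with a harmonic end. Let $\mu_j$ and $C_j$ be its mass parameter and capacity, and let $A_j$ be the $g_j$-area of $\Sigma_j$.

*The mass does not increase.* The capacitary potential for $g_j$ is $\Psi_j=a_j\psi_j/u_j$, and $g_{j+1}=(1-h\Psi_j)^4g_j$. Using $\mu=2ac$ from Sec. IV A and Eq. (24),

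$$\mu_{j+1}=(1-h)^2\mu_j+2h(1-h)C_j\le(1-h^2)\mu_j\le\mu_j.\tag{26}$$

*The area is almost preserved.* First, $\Sigma_j$ has least $g_j$-area among all enclosures of $\Sigma_0$. To see this inductively, let $E_j$ be the region bounded by $\Sigma_j$, let $E$ be any enclosing region, and let $P$ denote boundary area in $g_{j+1}$. Since $g_{j+1}=g_j$ on $E_j$,

$$P(E)\ge P(E\cup E_j)+P(E\cap E_j)-P(E_j)\ge A_{j+1}+A_j-A_j.$$

Comparing $\Sigma_j$ with $\Sigma_{j+1}$ in both metrics now gives

$$0\le A_j-A_{j+1}\le4h\int_{\Sigma_{j+1}}\psi_j.\tag{27}$$

Here and below, integrals and norms refer to $g$.

Put $f_j=\psi_j-\psi_{j+1}\ge0$. This function vanishes on $\Sigma_j$ and at infinity, so $\int\nabla\psi_j\cdot\nabla f_j=0$. The Dirichlet energies therefore telescope:

$$\sum_{j<n}\|\nabla f_j\|_2^2\le\|\nabla\psi_n\|_2^2\le a^{-2}\int u_n^2|\nabla\Psi_n|^2=\frac{4\pi\kappa^2C_n}{a^2}\le\frac{4\pi\kappa^2\mu}{a^2}.\tag{28}$$

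The second inequality follows from the Dirichlet principle and $u_n\ge a$.

Adjoining the set $\{f_j>t\}$ to $E_{j+1}$ cannot lower its boundary area in $g_{j+1}$. For almost every $t>0$ this gives

$$a^4\,|\Sigma_{j+1}\cap\{f_j>t\}|\le|\{f_j=t\}\setminus E_{j+1}|.$$

Multiply by $4t^3$ and integrate. The coarea formula and the Hölder and Sobolev inequalities yield

$$a^4\int_{\Sigma_{j+1}}f_j^4\le4\int f_j^3|\nabla f_j|\le4\|f_j\|_6^3\|\nabla f_j\|_2\le\mathrm{const}\,\|\nabla f_j\|_2^4.\tag{29}$$

On $\Sigma_{j+1}$ we have $f_j=\psi_j$, and $|\Sigma_{j+1}|\le A/a^4$. By Hölder's inequality, the integral in Eq. (27) is at most a constant times $\|\nabla f_j\|_2$. Summing, with the Cauchy–Schwarz inequality and Eq. (28),

$$A-A_n\le\mathrm{const}\cdot h\sqrt n\le\mathrm{const}\cdot\frac{|\ln a|}{\sqrt n}.\tag{30}$$

The constant depends on $g$ and $a$, but not on $n$.

### F. Reduction to one component

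As in Ref. [17], we finish with the one-component bound. Here a small added mass makes that bound applicable.

Let $g=U^4g_0$ on $\rho\ge\rho_0$, where $g_0$ is again the cone, and put $K=\sup U$. Given $\sigma>0$, choose $a<\min(1,\sigma/9K\rho_0)$ and perform the $n$ steps.

The function $V=Uu_n$ is superharmonic on the cone end and satisfies $0<V\le K$. It tends to $a$, and its mass parameter is $\mu_n\le\mu$. Every surface enclosing the sphere $\rho=\rho_0$ has area at least $A_n$ in $V^4g_0$. Define

$$\tilde V=\min\Big\{V,\ K\Big(4-\frac{5\rho_0}{\rho}\Big)\Big\}+\frac{\sigma}{a\rho}.\tag{31}$$

This superharmonic function has the following properties.

- For $\rho\ge2\rho_0$ it equals $V+\sigma/a\rho$, so its mass parameter is $\mu_n+2\sigma$.
- For $\rho_0\le\rho\le2\rho_0$ it exceeds $-K+9K/2$. Hence $\tilde V\ge V$ throughout.
- Near $\rho_0$ it equals $4K+\beta/\rho$ with $\beta>4K\rho_0$. The sphere $\rho=\rho_0$ therefore has $H<0$.

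Extend $\tilde V$ inward by the last formula, and average it smoothly over rotations and dilations close to the identity. This gives a smooth superharmonic function, harmonic near infinity. Its values and mass change arbitrarily little, and $H<0$ persists. Together with $\phi_0$, it defines admissible data on $\rho\ge\rho_0$.

The boundary sphere is connected, so a single component $\Sigma$ of the outermost minimal surface encloses it. Every surface enclosing $\Sigma$ has degree one, so $\Sigma$ is charged. Applying Eq. (23) and shrinking the averaging scale to zero gives

$$A_n\le16\pi\kappa^2(\mu+2\sigma)^2.$$

Let $n\to\infty$ using Eq. (30), and then $\sigma\to0$. We obtain $A\le16\pi\kappa^2\mu^2$ with $\mu>0$, which is Eq. (17). ∎

The initial black hole has entropy $S_i=4\pi M^2/(1-b)^2$. The theorem says that $\Delta S=A/4-S_i\le0$ for every admissible configuration of the same mass.

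## V. The fragmentation of a black hole with a conserved phantom monopole

Let $b=-k<0$, so that $\kappa^2=1+k$. We adapt the Brill–Lindquist construction [24] to the cone. Let $p$ lie at distance $L$ from the tip, and let $G_p$ be the decaying Green function, $-\Delta_0G_p=4\pi\delta_p$. For $0<\varepsilon<1$ and $\mu>0$, take $\phi=\phi_0$ and

$$g=U^4g_0,\qquad U=1+\frac{\varepsilon\mu}{2\rho}+\frac{(1-\varepsilon)\kappa^2\mu}{2}\,G_p.\tag{32}$$

By Eq. (15), these data solve $R=b|d\phi|^2$ exactly. At infinity $G_p=1/\kappa^2\rho+O(\rho^{-1-\delta})$, with $\delta(\delta+1)=2/\kappa^2$. The mass is thus $M=\kappa^3\mu$ for every $L$. The hole at the tip carries the monopole, and the hole at $p$ is neutral.

By scaling, $G_p=O(1/L)$ near the tip, and $G_p$ differs from the inverse distance by $O(1/L)$ near $p$. As $L\to\infty$, the two regions converge smoothly to static slices. One is the monopole slice with parameter $\varepsilon\mu$. The other is the Schwarzschild slice of mass $(1-\varepsilon)\kappa^2\mu$. Removing small balls around the poles leaves a boundary with $H<0$.

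The least enclosing area is at most the sum of the two neck areas, up to $o(1)$. Fix large $g_0$-balls of radius $D$ around the poles. If the least-area surface met the boundary of either ball, the monotonicity formula for minimal surfaces would give it area at least a fixed multiple of $D^2$. If it enclosed either ball, the isoperimetric inequality would do the same. Both are excluded when $D$, and then $L$, is large.

The surface therefore has one part inside each ball. In a static slice, radial projection onto the neck does not increase area, so $A$ tends to the sum of the neck areas:

$$A\to16\pi\kappa^2\mu^2\big[\varepsilon^2+\kappa^2(1-\varepsilon)^2\big].$$

With $S_i=4\pi\kappa^2\mu^2$ we find

$$\lim_{L\to\infty}\frac{\Delta S}{S_i}=(1-\varepsilon)\big[k-(2+k)\varepsilon\big].\tag{33}$$

This is positive for $\varepsilon<k/(2+k)$. At every mass, a phantom monopole black hole has less entropy than a large neutral hole accompanied by a small, distant hole that carries the monopole.

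## VI. Conclusion

Within the scheme of Ref. [10], Eq. (9) gives the largest entropy gain for all parameters and any number of fragments. Any nonzero quantum correction makes a black hole with an ordinary monopole divisible. A phantom monopole imposes a minimum mass and, for large enough $l$, leaves a window of stability against splitting in two. Increasing the AdS radius never makes a splitting favourable.

With the charge conserved and the interaction included, the classical problem is decided by the kind of monopole. An ordinary monopole black hole maximizes the entropy among all admissible time-symmetric configurations of its mass. A phantom monopole black hole never does.

These are comparisons of entropy and do not give a decay rate. We have not classified the equality case of Eq. (17), and its extension to $\alpha>0$ or to AdS remains open. For $\alpha=b=0$, the AdS Penrose inequality [14] indicates that the gain beyond the threshold (10) disappears once the interaction energy is counted.
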